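# Independence of automorphisms of fields with operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blossier, Hardouin and Martin-Pizarro showed that, in certain fields with operators having a simple theory, every bounded automorphism is a product of Frobenius and of automorphisms attached to the operators. We prove this classification for every sufficiently saturated field with operators, with no hypothesis on its theory. Under an algebraic condition that holds in all their examples we prove more: finitely many automorphisms either satisfy an obvious relation, or send a single element to independent generics. As an application we obtain topologically simple automorphism groups for separably closed fields of finite imperfection degree and for fields with non-commuting derivations.

## 1. Introduction

### Previous results

Lascar [La], in characteristic zero, and Ziegler, in general, determined the bounded automorphisms of algebraically closed fields. Konnerth [Ko] treated differentially closed fields.

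Blossier, Hardouin and Martin-Pizarro [BHMP, Théorème 3.1] proved that a bounded automorphism of a sufficiently saturated field with operators is a product of the associated automorphisms, Frobenius, and their inverses. They make six hypotheses. In particular, the field is separably closed, its theory is simple, and algebraic closure and forking are field-theoretic.

The strongest later classification I know is Wagner's [W3]. He shows that a bounded automorphism of a field in a simple theory is definable. He also classifies the definable endomorphisms of a field with a Pfaffian family of operators, provided model-theoretic algebraic closure is field-theoretic. So the classification of bounded automorphisms is known under simplicity together with this condition on algebraic closure.

For applications to automorphism groups one needs more than unboundedness. Blossier, Chatzidakis, Hardouin and Martin-Pizarro [BCHM, Theorem A] require an automorphism $\tau$ that *moves maximally*: over every small set there is $a$ such that $a,\tau(a)$ are independent generics. This follows from unboundedness when the generic type is regular. In general, unboundedness only says that $\tau(a)$ lies outside a certain closure of $a$, which does not make $\tau(a)$ generic over $a$; see [BHMP, Remarque 2.10].

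### Definitions

A *field with operators* is an infinite field $K$ with a set $\mathcal D$ of additive maps $K\to K$. In characteristic $p>0$ we include Frobenius in $\mathcal D$. Let $\Theta$ be the set of *words*, that is, finite compositions of members of $\mathcal D$, including the identity. We impose one axiom:

> For each $d\in\mathcal D$ there are finitely many words whose $K$-span contains all the maps $x\mapsto d(cx)$, $c\in K$.

This covers derivations, Hasse–Schmidt derivations, endomorphisms, and the operators of [BHMP], [MS] and [W3]. The operators may satisfy arbitrary relations. The $K$-span $R$ of $\Theta$ is a ring under composition (see §2).

Let $\Sigma$ be the set of field embeddings $K\to K^{\rm alg}$ that are $K^{\rm alg}$-linear combinations of words. For field automorphisms $\tau,\tau'$ of $K$, we say:

- $\tau$ and $\tau'$ are *linked* if $\sigma\tau=\sigma'\tau'$ for some $\sigma,\sigma'\in\Sigma$;
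- $\tau$ is *standard* if it is linked to the identity;
- $\tau$ is *compatible* if $\tau R\tau^{-1}=R$. Every automorphism of the structure $(K,\mathcal D)$ is compatible.

Elements $a_1,\dots,a_m$ are *independent generics* over a subfield $E$ if every polynomial relation over $E$ among the $\theta(a_i)$, $\theta\in\Theta$, holds for all $m$-tuples from $K$. For $m=1$ we say *generic*. An infinite family consists of independent generics if its finite subfamilies do.

Put $\lambda=|\mathcal D|+\aleph_0$ and fix a cardinal $\mu>\lambda$. *Small* means of cardinality at most $\mu$. Call $K$ *rich* if it contains a generic over every small subfield. Every $\mu^+$-saturated field with operators is rich (see §2).

Let $\langle B\rangle$ be the subfield generated by $\Theta(B\cup\{1\})$. Put $x\in\operatorname{cl}(B)$ if, for every small $B'\supseteq B$, every generic over $\langle B'\rangle$ is generic over $\langle B',x\rangle$. A field automorphism $\tau$ is *bounded* if there is a small $B$ such that $\tau(b)\in\operatorname{cl}(B,b)$ for every $b$ generic over $\langle B\rangle$. In the setting of [BHMP] these are the notions used there, except that we allow $B$ to be infinite.

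### New results

**Theorem A.** *Every bounded field automorphism of a rich field with operators is standard.*

In the setting of [BHMP], "standard" is exactly their conclusion (see the end of §2). Theorem A therefore removes all their hypotheses except saturation, including the two that Wagner retains. It applies, for example, to ordered or $p$-adic differential fields and to fields with an arbitrary group action. It also applies to fields with $G$-derivations, for which the hypotheses of [BHMP] were left open in their Remarque 3.2.

The second theorem uses the following condition, which says that $R$ is strongly prime in the sense of [HL].

> **(P)** For each nonzero $r\in R$ there are $s_1,\dots,s_n\in R$, called *multipliers* for $r$, such that no nonzero $t\in R$ satisfies $ts_1r=\dots=ts_nr=0$.

Condition (P) holds for any family of derivations, Hasse–Schmidt derivations and automorphisms, provided the characteristic is $0$ or $[K:K^p]<\infty$. It holds in all the examples listed in [BHMP].

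**Theorem B.** *Let $K$ be a rich field with operators satisfying* (P), *and let $\tau_1,\dots,\tau_m$ be compatible automorphisms. The following are equivalent.*

1. *The $\tau_j$ are pairwise unlinked.*
2. *For every small subfield $E$ there is $a\in K$ such that $\tau_1(a),\dots,\tau_m(a)$ are independent generics over $E$.*

The case $m=2$ turns the main theorem of [BHMP] into a dichotomy.

**Corollary.** *Let $K$ be a sufficiently saturated field from any of the six classes listed in the introduction of* [BHMP]. *Every automorphism of the structure $K$ either moves maximally, or is a product of the associated automorphisms, their inverses and, if $K$ is perfect, an integer power of Frobenius.*

These classes include separably closed fields of finite imperfection degree and fields with several free operators, where the generic type is not regular.

**Theorem C.** *Let $K$ be a saturated model, of cardinality $\kappa\ge\aleph_2$, of one of the following theories:*

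- *separably closed fields of finite nonzero imperfection degree, with a named $p$-basis;*
- *existentially closed fields of characteristic $0$ with $n\ge2$ non-commuting derivations.*

*Let $G=\operatorname{Aut}(K/\operatorname{cl}(\emptyset))$ and $1\ne\tau\in G$. For every $\nu\in G$ and every $S\subseteq K$ with $|S|<\kappa$, some product of two $G$-conjugates of $\tau$ agrees with $\nu$ on $S$. In particular, $G$ is topologically simple for the topology of pointwise convergence.*

Neither theory is among those covered by [BCHM, Theorem B].

I do not claim that these groups are abstractly simple, and I do not know whether (P) can be removed from Theorem B. The finiteness of $m$ cannot be removed. To see this, take $\mathcal D=\emptyset$ and let $\tau$ permute a transcendence basis of a large algebraically closed field of characteristic $0$ in finite cycles of unbounded length. The powers of $\tau$ are distinct, but every orbit has finite transcendence degree.

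Encoding operators by homomorphisms into finite algebras follows [MS]. The interplay of additive and multiplicative translations goes back to Ziegler and [BHMP]. The dimension reduction in §3 is modelled on Hrushovski's internality argument for stable groups. The last step of §5 adapts commutator arguments from [La] and [TZ].

## 2. Jets and generics

Varieties are identified with their points in an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. "Free" means algebraically independent. In characteristic $0$, Frobenius means the identity and additive polynomials are linear forms.

We use two standard facts. The image of a homomorphism of algebraic groups is closed. Every closed subgroup of $\Omega^n$ is the zero set of a family of additive polynomials.

### Jets

Identify $c\in K$ with multiplication by $c$. If $dK\subseteq\sum K\beta_i$ and $\theta K\subseteq\sum K\gamma_j$, then $d\theta K\subseteq\sum K\beta_i\gamma_j$. By induction on the length of words, $R$ is a ring, and the space $KrK$ spanned by the maps $x\mapsto r(cx)$ is finite-dimensional for every $r\in R$.

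A *jet* is a basis $f=(f_1,\dots,f_n)$ of a nonzero finite-dimensional subspace $F\subseteq R$ with $FK\subseteq F$. We view it as a map $K\to K^n$. Its image spans $K^n$.

We have $f(xy)=M(x)f(y)$ for a matrix $M(x)$. Choose $y_1,\dots,y_n$ such that the $f(y_i)$ form a basis. The equalities $M(x)f(y_i)=M(y_i)f(x)$ show that $M(x)$ depends linearly on $f(x)$. So there is a bilinear product on $K^n$ with
$$f(xy)=f(x)f(y).$$
It makes $\Omega^n$ a commutative associative unital algebra $D_f$, since these identities hold on the spanning set $f(K)$.

Let $A_f$ be the Zariski closure of $f(K)$. It is a closed subring of $D_f$. It is connected as an additive group, hence irreducible. Indeed, the preimage under $f$ of its identity component is an ideal of finite index in the infinite field $K$. By irreducibility, finitely many polynomials in the words that do not vanish identically on $K$ have a common non-zero in $K$. Thus $\mu^+$-saturation implies richness.

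The algebra $D_f$ has finitely many *characters*, that is, $\Omega$-algebra homomorphisms $\chi:D_f\to\Omega$. An element is a unit if and only if no character vanishes on it. Each $\chi\circ f$ belongs to $\Sigma$.

For every finite nonempty set $W$ of words, choose a basis of $\sum_{\theta\in W}K\theta K$. Let $\mathcal J$ be the resulting set of at most $\lambda$ jets. Every $\sigma\in\Sigma$ equals $\chi\circ f$ for some $f\in\mathcal J$ and some linear form $\chi$. This form is multiplicative on $f(K)$, so it is a character. In particular $|\Sigma|\le\lambda$.

### Bases

Choose a subfield $k_0\subseteq K$ of cardinality at most $\lambda$, closed under $\Theta$, such that:

- for each $f\in\mathcal J$, the entries of $f$ are $k_0$-combinations of words, the structure constants of $D_f$ lie in $k_0$, and $f(k_0)$ is dense in $A_f$;
- each finite set of words lies in the $k_0$-span of the entries of some $f\in\mathcal J$.

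This is possible because every dense subset of an affine variety contains a countable dense subset. Any two members of $\mathcal J$ are then $k_0$-linear functions of a third. Each $A_f$ is defined over $k_0$, and each character over $k_0^{\rm alg}$.

A *base* is a subfield $k\supseteq k_0$ of $K$ closed under $\Theta$. We may replace $k_0$ by any base of cardinality at most $\lambda$. For a base $k$, the $k$-span $R_k$ of the words is a ring. For $S\subseteq K$, the ring $k\{S\}=k[\Theta S]$ is closed under $R_k$. Both assertions follow from $f(xy)=f(x)f(y)$. For any subfield $E$, write $E\langle S\rangle=E(\Theta S)$.

Let $E\supseteq k_0$. Then $a_1,\dots,a_m$ are independent generics over $E$ if and only if, for all $f\in\mathcal J$, the point $(f(a_1),\dots,f(a_m))$ is generic in $A_f^m$ over $E$. Equivalently, it has transcendence degree $m\dim A_f$ over $E$. This gives the following rules.

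- **(G1)** The concatenation $\bar a\bar b$ consists of independent generics over $E$ if and only if $\bar a$ does over $E$ and $\bar b$ does over $E\langle\bar a\rangle$.
- **(G2)** If $\bar a$ consists of independent generics over $E$ and $\Theta\bar b\subseteq E$, then so does $\bar a+\bar b$.
- **(G3)** Suppose finite tuples $\bar a_\alpha$, $\alpha<\lambda^+$, jointly consist of independent generics over $E$, and $|S|\le\lambda$. Then some $\bar a_\alpha$ consists of independent generics over $E(S)$.
- **(G4)** If $a$ is generic over $E$ and $\sigma\in\Sigma$, then $\sigma(a)$ is transcendental over $E$.

For (G3), note that $S$ is free from all the $\Theta\bar a_\alpha$ over $E$ together with at most $\lambda$ of them; any other $\alpha$ will do. For (G4), a character is non-constant on $A_f$.

### Two lemmas

The first lemma is a version of Artin's theorem on algebraic independence of homomorphisms.

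**Lemma 2.1.** *Let $\tau_1,\dots,\tau_m$ be pairwise unlinked field automorphisms, and let $f$ be a jet. Then $z=(f\tau_1,\dots,f\tau_m):K\to A_f^m$ has dense image.*

*Proof.* The closure $H$ of $z(K)$ is a subring that projects onto each factor. It suffices to show that $H$ contains each coordinate idempotent $\varepsilon_j=(0,\dots,1,\dots,0)$.

Let $\pi:D_f^m\to\Omega^N$ be the product of all characters of $D_f^m$. Its kernel is the nilradical. The coordinates of $\pi z$ are embeddings $\sigma\tau_j$ with $\sigma\in\Sigma$. Call two of them equivalent if one is a Frobenius power of the other. Since $\Sigma$ is closed under composition with Frobenius, each class involves only one index $j$. In each class choose the member of which all the others are Frobenius powers.

The joint image of these representatives is dense in affine space. Otherwise a nonzero additive polynomial would vanish on it. This would be a linear relation among distinct field embeddings, contradicting Dedekind's lemma.

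Hence the closed group $\pi(H)$ contains every vector of zeros and ones that is constant on each class. In particular it contains $\pi(\varepsilon_j)$. So $H$ contains an element $h$ with $h-\varepsilon_j$ nilpotent. Iterating $h\mapsto3h^2-2h^3$ gives $\varepsilon_j\in H$. ∎

**Lemma 2.2.**

(a) *Condition* (P) *holds if $R$ has no zero divisors, or if each $\sigma\in\Sigma$ satisfies $\sigma(K)\subseteq K$ and $[K:\sigma(K)]<\infty$.*

(b) *Suppose the words are well-ordered and there are maps $\sigma_\theta:K\to K$ such that, for every $c$, the map $x\mapsto\theta(cx)-\sigma_\theta(c)\theta(x)$ is a $K$-combination of words preceding $\theta$. Then every member of $\Sigma$ is some $\sigma_\theta$.*

*Proof.* (a) The first case is clear. In the second, let $r\neq0$. A character of the algebra attached to a basis of $KrK$ gives some $\sigma\in\Sigma$ in the $\Omega$-span of $KrK$. As $\sigma$ takes values in $K$, applying a $K$-linear retraction $\Omega\to K$ gives $\sigma=\sum_i d_irc_i$ with $c_i,d_i\in K$. Write $K=\sum_jb_j\sigma(K)$, a finite sum. If $tb_jd_ir=0$ for all $i,j$, then $tb_j\sigma=0$ for all $j$, so $t=0$.

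(b) Write $\sigma\in\Sigma$ as a combination of words whose largest word $\theta$ is as small as possible. Expanding $\sigma(cx)=\sigma(c)\sigma(x)$ shows that $(\sigma(c)-\sigma_\theta(c))\sigma$ is a combination of earlier words. By minimality, $\sigma(c)=\sigma_\theta(c)$. ∎

Part (b) applies to Pfaffian families and, after a linear change of operators, to the setting of [BHMP]. There each $\sigma_\theta$ is a composition of associated endomorphisms and Frobenius; see [BHMP, Proposition 1.4, Corollaire 1.5, Remarque 1.6] and [W3, §3].

Suppose in addition that the associated endomorphisms are automorphisms. Then the standard automorphisms are exactly the products described in the Corollary. By part (a), condition (P) holds if the characteristic is $0$ or $[K:K^p]<\infty$. This justifies the claims about examples in §1, and reduces the Corollary to Theorem B.

## 3. The key proposition and Theorem A

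Lemma 2.1 gives independence one jet at a time. We cannot pass to all jets by compactness, because the expansion of $K$ by the $\tau_j$ need not be saturated. Instead we exploit any persistent failure of independence.

Fix pairwise unlinked field automorphisms $\tau_1,\dots,\tau_m$, with $m\ge2$. Put
$$\Phi x=\{\theta\tau_j(x):\theta\in\Theta,\ j<m\},\qquad \Psi x=\{\theta\tau_m(x):\theta\in\Theta\},$$
and use the same notation for tuples. Call $x$ *$\Phi$-generic* over $E$ if $\tau_1(x),\dots,\tau_{m-1}(x)$ are independent generics over $E$.

Enlarge $k_0$ so that its image under the map of Lemma 2.1 is dense for every $f\in\mathcal J$. A base $k$ is *invariant* if $\tau_j(k)=k$ for all $j$. Every small set lies in a small invariant base.

**Proposition 3.1.** *Let $k$ be a small invariant base. Suppose that*

$(*)$ *for every small $E\supseteq k$, some $b\in K$ is $\Phi$-generic over $E$ but not over $k(\Psi b)$.*

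*Then for every small $E\supseteq k$ and every $a\in K$ there are $\sigma\in\Sigma$, $j<m$ and $\bar w=(w_1,\dots,w_n)$ such that:*

1. *each $w_i$ is $\Phi$-generic over $E(\Phi a,\Phi w_1,\dots,\Phi w_{i-1})$;*
2. *$\sigma\tau_j(a)$ is algebraic over $k(\Phi\bar w,\Psi\bar w)$.*

*Proof.* For $f\in\mathcal J$, write
$$A=A_f,\qquad \varphi=(f\tau_1,\dots,f\tau_{m-1}),\qquad \psi=f\tau_m,\qquad z=(\varphi,\psi).$$
There is a single $f$ with the following property: over every small $E\supseteq k$ there is a $\Phi$-generic $b$ such that
$$\varphi(b)\text{ is not generic in }A^{m-1}\text{ over }k(\psi(b)).\tag{1}$$
Otherwise, choose a counterexample $E_f$ for each $f\in\mathcal J$. Their compositum is small and violates $(*)$. Fix such an $f$.

Suppose $w_1,\dots,w_i$ have been chosen, and put $L=k(z(w_1),\dots,z(w_i))$. If $\chi f\tau_j(a)$ is algebraic over $L$ for some character $\chi$ and some $j<m$, we stop. Otherwise we find $w=w_{i+1}$ satisfying condition 1 and
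$$\operatorname{trdeg}\bigl(z(a)/L(z(w))\bigr)<\operatorname{trdeg}\bigl(z(a)/L\bigr).\tag{2}$$
Since $z(a)$ is a finite tuple, this will prove the proposition.

Choose $b$ satisfying (1) and $\Phi$-generic over $E(\Phi a,\Phi w_1,\dots,\Phi w_i)$. For $c\in k$ we have $\Phi(ca)\subseteq k[\Phi a]$. So $w=b+ca$ satisfies condition 1, by (G2). Suppose that (2) fails for every $c\in k$.

Let $X$ be the locus of $z(a)$ over $L^{\rm alg}$, and $V$ the locus of $z(b)$ over $k^{\rm alg}$. Both are irreducible subvarieties of $A^m$. Fix $c\in k$ and $w=b+ca$. The closed set
$$\{x:\ z(w)-z(c)x\in V\}$$
is defined over $L(z(w))^{\rm alg}$ and contains $z(a)$. Since (2) fails, $z(a)$ is generic in $X$ over this field. So the set contains $X$. In other words,
$$z(b)+z(c)\bigl(z(a)-x\bigr)\in V\qquad(c\in k,\ x\in X).$$
As $z(k)$ is dense in $A^m$, it follows that
$$z(b)+\gamma\bigl(z(a)-x\bigr)\in V\qquad(\gamma\in A^m,\ x\in X).\tag{3}$$

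For each $j<m$ and each character $\chi$, the function $x\mapsto\chi(x_j)$ is non-constant on $X$, because $\chi f\tau_j(a)$ is transcendental over $L$. Since $X$ is irreducible, we can choose $x\in X$ such that the first $m-1$ components of $z(a)-x$ are units of $D_f$.

Multiplication by such a component is an injective endomorphism of the connected algebraic group $A$, hence is surjective. Letting $\gamma$ range over $A^{m-1}\times\{0\}$ in (3), we get
$$A^{m-1}\times\{\psi(b)\}\subseteq V.$$
Thus every polynomial over $k$ vanishing at $(\varphi(b),\psi(b))$ vanishes on $A^{m-1}\times\{\psi(b)\}$. This contradicts (1). ∎

**Proof of Theorem A.** Suppose $\tau$ is bounded over $B$ and not standard. Take $m=2$, $\tau_1=\mathrm{id}$, $\tau_2=\tau$, and a small invariant base $k\supseteq B$.

We verify $(*)$. Let $E\supseteq k$ be small. Since $\lambda^+\le\mu$, richness gives independent generics $(d_\alpha)_{\alpha<\lambda^+}$ over $k$, and an element $g$ generic over $E\langle\tau^{-1}(d_\alpha):\alpha<\lambda^+\rangle$. By (G3), some $d_\alpha$ is generic over $k\langle\tau(g)\rangle$. Put $b=g+\tau^{-1}(d_\alpha)$. By (G2), $b$ is generic over $E$ and $\tau(b)$ is generic over $k$.

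If $b$ were generic over $k\langle\tau(b)\rangle$, then $\tau(b)$ would be generic over $k\langle b\rangle$, by (G1). Since $\tau(b)\in\operatorname{cl}(B,b)$, it would then be generic over $k\langle b,\tau(b)\rangle$, which is absurd. So $(*)$ holds.

Apply Proposition 3.1 with $E=k$ and $a$ generic over $k$. By (G1), $a$ is generic over $k\langle\bar w\rangle$. Each $\tau(w_i)$ lies in $\operatorname{cl}(B,w_i)$. Adjoining these elements one at a time, we see that $a$ is generic over $k\langle\bar w,\tau(\bar w)\rangle$. But $\sigma(a)$ is algebraic over this field, contradicting (G4). ∎

## 4. Proof of Theorem B

Assume (P) throughout this section.

For $\sigma\in\Sigma$, choose a Frobenius power of $\sigma$ that is a $K^{\rm sep}$-combination of words. Let $r_\sigma$ be the sum of its distinct conjugates under $\operatorname{Gal}(K^{\rm sep}/K)$. This is a $K^{\rm sep}$-combination of words with values in $K$, so $r_\sigma\in R$. It is nonzero by Dedekind's lemma. If $\sigma(y)$ is algebraic over a subfield $L\subseteq K$, so are its conjugates, and hence so is $r_\sigma(y)$. Put
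$$\Lambda=\{\mathrm{Frob}^t\circ r_\sigma:\sigma\in\Sigma,\ t\ge0\},$$
where we take $r_{\rm id}=\mathrm{id}$. Then $|\Lambda|\le\lambda$, and for $y\in K$ and $L\subseteq K$:

$(\dagger)$ If $\sigma(y)$ is algebraic over $L$ for some $\sigma\in\Sigma$, then $r(y)$ is separably algebraic over $L$ for some $r\in\Lambda$.

Choose multipliers for each $r\in\Lambda$. Enlarge $k_0$ so that $R_{k_0}$ contains them all.

**Lemma 4.1.** *Let $f\in\mathcal J$, $Q\in D_f[X]$ and $t\in D_f$. Suppose $Q(t)=0$ and $Q'(t)$ is a unit. Then the coordinates of $t$ are separably algebraic over the field generated over $k_0$ by the coordinates of the coefficients of $Q$.*

*Consequently, for a base $k$ and $S\subseteq K$, the set of elements of $K$ separably algebraic over $k\langle S\rangle$ is closed under $R_k$.*

*Proof.* In coordinates, $Q=0$ is a square system of polynomial equations. Its Jacobian at $t$ is multiplication by $Q'(t)$, which is invertible. The Jacobian criterion gives the first assertion.

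For the second, let $e\in K$ be a simple root of $P\in k\{S\}[X]$. Apply $f$ to $e$ and to the coefficients of $P$. The element $f(P'(e))$ is a unit, so the first assertion applies to $f(e)$. ∎

**Lemma 4.2.** *Let $s_1,\dots,s_n$ be multipliers for $r$. If $a_1,\dots,a_n$ are independent generics over a base or other subfield $Y\supseteq k_0$, and $r,s_1,\dots,s_n$ are $k_0$-combinations of words, then $\sum_i s_ir(a_i)$ is generic over $Y$.*

*Proof.* It suffices to show, for each $f\in\mathcal J$, that the points $f(\sum_is_ir(x_i))$, $\bar x\in K^n$, are dense in $A_f$. Their closure is a subgroup. If it is proper, some additive polynomial $Q$ vanishes on it but not on $A_f$.

Write $Q\circ f=\sum_l\omega_lt_l$, where $t_l\in R$ and the $\omega_l\in\Omega$ are linearly independent over $K$. Then some $t_l$ is nonzero, while $t_ls_ir=0$ for all $i$ and $l$. This contradicts the choice of the $s_i$. ∎

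We also enlarge $k_0$ so that $\Lambda\subseteq R_{k_0}$. Lemma 4.2 then applies to every $r\in\Lambda$.

The next lemma replaces a generic in a separable algebraic extension by one given by an explicit polynomial.

**Lemma 4.3.** *Let $k$ be a base, $S,T\subseteq K$, and $Y=k\langle S\rangle$. Suppose $e\in K$ is generic over $Y$ and separably algebraic over $Y\langle T\rangle$. Then there are $u_1,\dots,u_N$, each a possibly empty product of elements of $\Theta T$, with the following property. Whenever $c_1,\dots,c_N$ are independent generics over $Y\langle T\rangle$, the element $\sum_lc_lu_l$ is generic over $Y\langle\bar c\rangle$.*

*Proof.* After clearing denominators, $e$ is a simple root of a polynomial
$$P(X)=\sum_{l=1}^Nu_l\,q_l(X),$$
with $u_l$ as in the statement and $q_l\in k\{S\}[X]$.

Fix $f\in\mathcal J$. Put $A=A_f$ and $t=f(e)$. Let $U\subseteq A^N$ be the locus of $v^0=(f(u_l))_l$ over $Y^{\rm alg}$. We claim that the morphism
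$$h:A^N\times U\to A^N\times A,\qquad h(\gamma,v)=\Bigl(\gamma,\sum_l\gamma_lv_l\Bigr)$$
is dominant.

Let $q_l^f$ be obtained by applying $f$ to the coefficients of $q_l$. Its coefficients have coordinates in $Y$. For $v\in U$, put $P_v=\sum_lv_lq_l^f$. Consider
$$Z=\{v\in U:\ P_v(t)=0\text{ and }P_v'(t)\text{ is a unit}\}.$$
This set contains $v^0$ and is defined over $Y(t)^{\rm alg}$. For $v\in Z$, Lemma 4.1 shows that $t$ is algebraic over $Y(v)$. Since $t$ is generic in $A$ over $Y$,
$$\operatorname{trdeg}(v/Y(t))=\operatorname{trdeg}(v/Y)-\dim A\le\dim U-\dim A.$$
Hence $\dim Z\le\dim U-\dim A$.

Put $\gamma^0=(f(q_l(e)))_l\in A^N$. Then $\{\gamma^0\}\times Z$ is a nonempty open subset of the fibre $h^{-1}(\gamma^0,0)$. The source of $h$ is irreducible. So every component of a fibre has dimension at least that of the source minus that of the image. The image therefore has dimension at least $(N+1)\dim A$, which proves the claim.

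Finally, $(f(\bar c),v^0)$ is generic in $A^N\times U$ over $Y^{\rm alg}$. So its image $(f(\bar c),f(\sum_lc_lu_l))$ is generic in $A^{N+1}$ over $Y$. This holds for every $f$, and (G1) gives the lemma. ∎

**Proof of Theorem B.** Suppose $\sigma\tau_i=\sigma'\tau_j$ with $i\ne j$. For every $a$, the element $\sigma(\tau_i(a))$ is algebraic over $k_0\langle\tau_j(a)\rangle$. By (G1) and (G4), statement 2 fails.

We prove that 1 implies 2 by induction on $m$. For $m=1$, take the preimage of a generic under $\tau_1$. Let $m\ge2$ and use the notation of §3. By induction, there are $\Phi$-generics over every small subfield.

By compatibility, we can enlarge $k_0$ so that $\tau_j^{\pm1}\theta\tau_j^{\mp1}\in R_{k_0}$ for all $j$ and all words $\theta$. Then, for every invariant base $k$, each $\tau_j^{\pm1}$ normalises $R_k$ and preserves genericity over $k$. Moreover,
$$\tau_j(k\{S\})=k\{\tau_j(S)\}.\tag{4}$$

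Let $E_0\supseteq k_0$ be the given small field. Build an increasing chain of $\lambda^+$ small invariant bases containing $E_0$. Arrange that the $\alpha$-th contains an element $b_\alpha$ that is $\Phi$-generic over $E_0$ and all earlier members. Let $k$ be the union. It is a small invariant base. Over each of its subfields of cardinality at most $\lambda$, it contains arbitrarily long finite tuples of independent generics.

Suppose some $b$ is $\Phi$-generic over $k(\Psi b)$. Then $\tau_1(b)$, and hence $\tau_m(b)$, is generic over $k$. By (G1), $a=b$ works. We may therefore assume $(*)$.

*Step 1. There are a finite tuple $\bar w$ and an element $e$ that is generic over $Y=k(\Phi\bar w)$ and separably algebraic over $Y(\Psi\bar w)$.*

For $r\in\Lambda$, an *$r$-configuration over $E$* is a pair $(a',\bar w)$ such that:

- $a'$ and the $\tau_j(w_i)$ with $j<m$ are jointly independent generics over $E$;
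- $r(a')$ is separably algebraic over $k(\Phi\bar w,\Psi\bar w)$.

Over each small $E\supseteq k$ there is an $r$-configuration for some $r\in\Lambda$. Indeed, apply Proposition 3.1 to a $\Phi$-generic $a$ over $E$, put $a'=\tau_j(a)$, and use $(\dagger)$.

A single $r$ works for all small $E$. Otherwise the compositum of counterexamples, one for each $r\in\Lambda$, would admit no configuration.

Let $s_1,\dots,s_n$ be the multipliers for this $r$. Choose $r$-configurations $(a_i',\bar w^i)$ for $i=1,\dots,n$, each over the field generated over $k$ by the earlier $\Theta a_l'$ and $\Phi\bar w^l$. Let $\bar w$ be the concatenation of the $\bar w^i$. By (G1), the $a_i'$ are independent generics over $Y=k(\Phi\bar w)$. By Lemmas 4.2 and 4.1, the element $e=\sum_is_ir(a_i')$ is as required.

*Step 2. Some $y\in k\{\tau_m(\bar w)\}$ is generic over $Y$.*

The set $\Phi\bar w\cup\Psi\bar w$ has cardinality at most $\lambda$. So there is a base $k_1\subseteq k$ of cardinality at most $\lambda$ such that
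$$\Phi\bar w\cup\Psi\bar w\ \text{ is free from $k$ over }k_1,\tag{5}$$
and such that $e$ is separably algebraic over $k_1(\Phi\bar w,\Psi\bar w)$.

Apply Lemma 4.3 over $k_1$, with $S=\bigcup_{j<m}\tau_j(\bar w)$ and $T=\tau_m(\bar w)$, to obtain $u_1,\dots,u_N$. Choose independent generics $c_1,\dots,c_N$ over $k_1$ **inside $k$**. Since $\Theta\bar c\subseteq k$, they remain independent generics over $k_1(\Phi\bar w,\Psi\bar w)$, by (5). Hence
$$y=\sum_lc_lu_l\in k\{\tau_m(\bar w)\}$$
is generic over $k_1(\Theta\bar c,\Phi\bar w)$.

We have $\Theta y\subseteq k_1(\Theta\bar c,\Psi\bar w)$. By (5), $\Psi\bar w$ is free from $k$ over $k_1(\Theta\bar c,\Phi\bar w)$. So $y$ is generic over $k(\Phi\bar w)=Y$.

*Step 3. Conclusion.*

Put $x=\tau_m^{-1}(y)$. By (4), $x\in k\{\bar w\}$, and then $\Phi x\subseteq Y$. By (G3), some $b_\alpha$ is $\Phi$-generic over $E_0(\Phi x)$. Put $a=x+b_\alpha$.

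By (G2), $a$ is $\Phi$-generic over $E_0$. Since $b_\alpha\in k$, the element $\tau_m(a)=y+\tau_m(b_\alpha)$ is generic over $Y$, and $Y$ contains $E_0(\Phi a)$. By (G1), $\tau_1(a),\dots,\tau_m(a)$ are independent generics over $E_0$. ∎

## 5. Proof of Theorem C

In the separably closed case, let $\mathcal D$ consist of Frobenius, the multiplications by the elements of the $p$-basis, and the Hasse–Schmidt derivations determined by that basis. In the differential case, let $\mathcal D$ consist of the derivations. By Lemma 2.2, condition (P) holds and the identity is the only standard automorphism.

In this section *small* means of cardinality less than $\kappa$. Theorem B applies for every $\mu$ with $\aleph_1\le\mu<\kappa$. Put $\mathcal C=\operatorname{cl}(\emptyset)$. We use the following known facts.

**(F1)** Both theories are countable and stable, and eliminate imaginaries. We have $\operatorname{acl}(B)=\langle B\rangle^{\rm alg}\cap K$. Our generics are the realisations of the unique generic type of the field. See [De], [MS], and [BHMP, §2 and Remarque 3.2].

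**(F2)** If the generic type of a stable field is not foreign to a type $q$, then the field is $q$-internal. That is, $K\subseteq\operatorname{dcl}(B\cup q(K))$ for some small $B$. This is due to Hrushovski; see [W1, §3.1].

**(F3)** If $I$ and $J$ are independent over $\emptyset$, then $\operatorname{cl}(I)$ and $\operatorname{cl}(J)$ are independent over $\mathcal C$. See [W2, Lemma 3.5.5], also recalled in [BCHM, §2].

**Lemma 5.1.** *Every small set is contained in $\operatorname{cl}(I)$ for some small sequence $I$ of independent generics.*

*Proof.* Let $I$ be a small sequence of independent generics and $b\notin\operatorname{cl}(I)$. We claim that $b$ forks over $I$ with some finite tuple of independent generics over $I$. Suppose not. Then no realisation of $q=\operatorname{tp}(b/I)$ does.

Since $b\notin\operatorname{cl}(I)$, the generic type is not foreign to $q$. By (F1) and (F2), there is a small base $k\supseteq I$ such that $K$ is algebraic over $k\langle q(K)\rangle$. Among $\aleph_1$ independent generics over $k$, infinitely many become separably algebraic over this field after applying the same power of Frobenius. Lemmas 4.1 and 4.2 then give a generic over $k$ that is separably algebraic over $k\langle T\rangle$, for some finite nonempty $T\subseteq q(K)$.

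By Lemma 4.3 with $S=\emptyset$, there is an element
$$y=\sum_lc_lu_l$$
generic over $k\langle\bar c\rangle$. Here $\bar c$ consists of independent generics over $k$, and each $u_l$ is a product of elements of $\Theta T$.

Let $\Gamma$ be the set of generics over $I\bar c$. If $g\in\Gamma$ and $b'\in T$, our supposition makes $b'$ independent from $\bar cg$ over $I$. So $g$ is generic over $I\bar cb'$. It follows that $v\Gamma=\Gamma$ for every nonzero $v\in\Theta T\cup\bar c$.

The additive group $\{x:\Gamma+x=\Gamma\}$ contains $1$ and is closed under multiplication by every such $v$. So it contains $y$. But $-y\in\Gamma$, which gives $0\in\Gamma$. This contradiction proves the claim.

As long as $b\notin\operatorname{cl}(I)$, extend $I$ by a tuple given by the claim, taking unions at limit stages. A countable stable theory has no forking chain of length $\omega_1$. So $b\in\operatorname{cl}(I)$ after countably many steps. Treat the elements of the given set in turn. ∎

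**Lemma 5.2.** *Small tuples with the same type over $\mathcal C$ are conjugate under $G$.*

*Proof.* Let $d$ be a small tuple. By stability, $\operatorname{tp}(d/\mathcal C)$ is definable over a small $C_0\subseteq\mathcal C$. If $d'\equiv_{C_0}d$, some automorphism fixing $C_0$ sends $d$ to $d'$. It preserves $\mathcal C$ setwise, so $\operatorname{tp}(d'/\mathcal C)$ has the same definitions. Thus $d'\equiv_{\mathcal C}d$.

So the type over $\mathcal C$ of each small tuple is determined, within $K$, by its restriction to a small set. Saturation now allows a back-and-forth of length $\kappa$ over $\mathcal C$. ∎

**Proof of Theorem C.** By the definition of $\operatorname{cl}$, independent generics remain so over $\mathcal C$. By (F1) and Lemma 5.2, $G$ is transitive on sequences of independent generics of any given small length. In particular $G\ne1$.

Apply Theorem B repeatedly to $\mathrm{id}$ and $\tau$. This gives a sequence $\bar d$, of any small length, such that $\bar d$ and $\tau(\bar d)$ jointly consist of independent generics. Consequently:

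$(\ddagger)$ If two small sequences of equal length jointly consist of independent generics, some $G$-conjugate of $\tau$ sends the first to the second.

By Lemma 5.1, choose a sequence $I$ of independent generics with $S\subseteq\operatorname{cl}(I)$. Choose a sequence $J$ of the same length, consisting of independent generics over $I\cup\nu(I)$. By $(\ddagger)$, there are $G$-conjugates $\alpha,\beta$ of $\tau$ with $\alpha(I)=J$ and $\beta(J)=\nu(I)$.

Put $h=(\beta\alpha)^{-1}\nu\in G$. It fixes $I$ pointwise. Hence
$$S\cup h(S)\subseteq\operatorname{cl}(I),\qquad S':=\alpha h(S)\subseteq\operatorname{cl}(J).$$
Enumerate $S$. By (F3), both $S$ and $h(S)$ are independent from $S'$ over $\mathcal C$. They have the same type over $\mathcal C$. This type is stationary, because $\mathcal C$ is algebraically closed and imaginaries are eliminated. So $S$ and $h(S)$ have the same type over $\mathcal C\cup S'$.

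By Lemma 5.2, some $g\in G$ agrees with $h$ on $S$ and fixes $S'$ pointwise. For $s\in S$,
$$\beta\,(g^{-1}\alpha g)(s)=\beta g^{-1}\bigl(\alpha h(s)\bigr)=\beta\alpha h(s)=\nu(s).$$
Both $\beta$ and $g^{-1}\alpha g$ are $G$-conjugates of $\tau$. In particular, every nontrivial normal subgroup of $G$ is dense. ∎
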